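\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Higher conormal bundles and Picard sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Results}

Let $C$ be a smooth connected projective curve of genus $g\geq 2$ over $\mathbb C$, with canonical bundle $\omega$, and let $k\geq 1$ be an integer. The \emph{higher conormal bundle} $R^k(L)$ of a line bundle $L$ is the kernel of the evaluation of $k$-jets
$$H^0(C,L)\otimes\mathcal O_C\longrightarrow P^k(L).$$
For very ample $L$, the bundle $R^1(L)$ is the conormal bundle of the complete embedding, twisted by $L$. Throughout we put
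$$m=k+1,\qquad A=gm^2,\qquad r=\deg L-g-k .$$
If $r\geq g$, then $R^k(L)$ has rank $r$ and degree $-mr-A$, and its fibre at $y$ is $H^0(L(-my))$.

Ein and Lazarsfeld \cite{EL} conjectured that $R^k(L)$ is semistable once $\deg L$ is large in terms of $g$ and $k$. Ein and Niu \cite{EN} proved an interpolation property for all $r\geq A$, and deduced semistability for $r=A$. By the \emph{effective form} of the conjecture we mean the assertion that semistability holds in the whole range $r\geq A$, that is, for $\deg L\geq (k^2+2k+2)g+k$.

Du and Sun \cite{DS} recently proved the original conjecture: they obtain stability for $r\geq A(A+1)$, and also when $r>A$ is a multiple of $A$. They establish the effective form in genus two, and leave it open in every higher genus. We prove it for all $k$ when $g\leq 16$, and in arbitrary genus we replace $A(A+1)$ by $\frac{63}{62}A$. Both facts follow from one inequality.

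\begin{thm}\label{main}
Let $L$ be any line bundle with $r>A$, and put $R=R^k(L)$. If $S\subset R$ is a nonzero proper subbundle with $\mu(S)\geq\mu(R)$, then
$$\frac rA\bigl(\deg S-\mu(R)\rk S\bigr)+1+(g-1)\frac{r-A}{A}\ \leq\ \frac{\sqrt g}{4}.$$
In particular $R$ is stable as soon as $r>A$ and $\displaystyle \frac rA>1+\frac{\sqrt g-4}{4(g-1)}$.
\end{thm}

\begin{cor}\label{cor}
For every curve $C$ and every $k\geq 1$:
\begin{enumerate}
\item if $2\leq g\leq 16$, then $R^k(L)$ is semistable for all $L$ with $r\geq A$, and stable for all $L$ with $r>A$;
\item for any $g\geq 2$, the bundle $R^k(L)$ is stable for all $L$ with $r\geq\frac{63}{62}A$.
\end{enumerate}
\end{cor}

\begin{proof}
The case $r=A$ is \cite[Corollary 1.4]{EN}. The rest of the first assertion is immediate. For the second, $(t-4)/(4t^2-4)<1/62$ for all $t>1$, since $2t^2-31t+122$ has no real root.
\end{proof}

The main step is a restriction theorem for Picard sheaves, Theorem \ref{picard}. It concerns a subsheaf on the Jacobian, together with subbundles that contain it along the general translates of $C$. The instability of such a pair is at most $\sqrt g/4$, whatever the rank. In \S\ref{kernel} we attach such a pair to $S$ by imposing vanishing along a Wronskian divisor of degree $A$.

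\subsection{Origins}

The link between $R^k(L)$ and Picard bundles is due to Ein and Lazarsfeld \cite{EL}, who treat elliptic curves and also the case $k=0$. The symmetry (\ref{recip}), applied to a line bundle whose kernel bundle has rank one, comes from \cite{EN}. Du and Sun \cite[\S 6]{DS} combine it with the same Wronskian divisors as ours to handle the multiples of $A$. Their general bound rests on Bogomolov's inequality on symmetric products, and their result in genus two on Bridgeland stability. We use neither.

The main obstacle is a phenomenon discovered by Raynaud \cite{Ray}: a semistable bundle may have unexpected cohomology after every twist by a line bundle of a given degree. Thus interpolation alone does not control a destabilizing subbundle.

Our weight on pairs is a degree corrected by the dimension of a vector space, like the parabolic degree of Mehta and Seshadri \cite{MS}. The admissible morphisms of \S\ref{families} play the role of subobjects in a tilted category in the sense of \cite{HRS}, and Lemma \ref{positivity} is an analogue of the positivity lemma of Bayer and Macr\`\i\ \cite{BM}. We prove directly what we need of these ideas. Besides standard facts on curves and Jacobians \cite{ACGH}, the proof uses the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}, recalled in Appendix \ref{kneser}.

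\subsection{Limits of this article}

We do not prove the effective form of the conjecture in full. For $g\geq 17$ our argument leaves open the ranks with
$$0<\frac{r-A}{A}\leq\frac{\sqrt g-4}{4(g-1)} .$$
For these ranks Theorem \ref{main} only shows that every subbundle satisfies $\deg S-\mu(R)\rk S<\sqrt g/4-1$. We also say nothing about $r<A$. This excludes the regime where $r$ and $k$ are proportional, which Fulger and Murayama \cite{FM} relate to the nef cone of $C\times C$.

\section{Pairs on the Jacobian}

Fix a point $p\in C$ and a rational number $\lambda>0$. Let $J=\Pic^0(C)$, with principal polarization $\theta$, translations $t_\alpha$ and function field $K$. Put $a(y)=\mathcal O_C(y-p)$, and consider the two flat morphisms
$$f,\psi:C\times J\longrightarrow J,\qquad f(y,F)=F,\qquad \psi(y,F)=F+a(y).$$
In this section $T$ is a point or a smooth connected projective curve. We keep the same letters for maps extended by the identity of $T$.

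\subsection{Definition}

\begin{defi}
A \emph{pair} over $T$ consists of a coherent sheaf $H$ on $T\times J$, a coherent sheaf $E$ on $T\times C\times J$, and a morphism $\iota:\psi^*H\to E$. Its \emph{weight} is
$$\Phi(H,E)=\rk H+\lambda\deg E^{\rm gen},$$
where $E^{\rm gen}$ is the restriction of $E$ to the curve lying over the generic point of $T\times J$ under $f$.
\end{defi}

Pairs form an abelian category. We always work modulo the Serre subcategory of pairs for which the restrictions $H_K$ to $T_K$ and $E_K$ to $(T\times C)_K$ vanish. A pair is \emph{vertical} if $\rk H=0$ and $E^{\rm gen}=0$. When $T$ is a point, this means that it is zero. The word \emph{generically}, applied to pairs, means modulo vertical pairs. The weight is additive and takes values in the discrete group $\mathbb Z+\lambda\mathbb Z$.

\begin{defi}
A pair is
\begin{enumerate}
\item \emph{positive} if each of its nonvertical quotients has weight $>0$;
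\item \emph{nonnegative} if each of its quotients has weight $\geq0$;
\item \emph{nonpositive} if each of its subpairs has weight $\leq0$, and it has no nonzero vertical subpair;
\item \emph{negative} if each of its nonzero subpairs has weight $<0$.
\end{enumerate}
\end{defi}

These classes are closed under extensions. There is no nonzero morphism from a positive pair to a nonpositive one, or from a nonnegative pair to a negative one, and the same holds generically. For a nonpositive pair, $E_K$ and $H_K$ are torsion-free: consider first the subpair $(0,E_{\rm tors})$, then $(H_{\rm tors},E_{\rm tors})$.

The weights of the subpairs of a pair $P$ are bounded above. The subpairs of maximal weight are closed under sum and intersection, by additivity. Let $P^0$ be the largest one. Generically there is also a smallest one, since in a descending chain of constant weight the ranks, and then the degrees, become constant. Let $P^+$ be this subpair, enlarged so that $P/P^+$ has no nonzero vertical subpair. Then $P^+$ is positive, $P/P^+$ is nonpositive, $P^0$ is nonnegative and $P/P^0$ is negative.

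\subsection{Translation invariant pairs}

\begin{lem}\label{invariant}
Let $P=(H,E)$ be a pair with $E^{\rm gen}$ torsion-free. Suppose that $t_\alpha^*P$ is generically isomorphic to $P$ for every $\alpha\in J(\mathbb C)$. Then $P$ has a subpair of weight $\geq\rk H$.
\end{lem}

\begin{proof}
We work over the field $\kappa=\mathbb C(T)$. Let $E'\subset E^{\rm gen}$ be the saturation of the image of $\iota$, and $\rho$ its rank. It suffices to show that $\deg E'\geq0$, and we may assume $\rho>0$.

The wedges of $\rho$ rational sections of $H$ span, over the field $\psi^*\kappa(J)$, a nonzero finite-dimensional space of rational sections of $\det E'$. These sections are regular along every divisor $\{y\}\times J$. For $y\in C(\mathbb C)$, vanishing along this divisor is one linear condition, because $\psi$ maps it isomorphically to $J$. A nonzero section satisfies only finitely many of these conditions. Hence a suitable finite set of them cuts out a line. Let $v$ generate this line.

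Translations preserve the divisors $\{y\}\times J$. So the isomorphism $t_\alpha^*P\simeq P$ sends $t_\alpha^*v$ to $\psi^*(u_\alpha)v$, for some $u_\alpha\in\kappa(J)^*$.

Let $D$ be the closure in $(C\times J)_\kappa$ of the divisor of $v$. The pullback by $\psi$ of any prime divisor of $J_\kappa$ dominates $J_\kappa$ under $f$, since $a(C)$ generates $J$. We can therefore write $D=\psi^*D_1+D_2$, where every component of $D_2$ dominates $J_\kappa$ under $\psi$, and we get
$$t_\alpha^*D_1=D_1+{\rm div}(u_\alpha),\qquad t_\alpha^*D_2=D_2 .$$
As $J(\mathbb C)$ is dense in $J_\kappa$, the divisor $D_1$ is numerically trivial, and $D_2$ is a combination of divisors $\{y\}\times J$. Since $v$ is regular along these, $D_2$ is effective. Thus $\deg E'\geq 0$.
\end{proof}

\subsection{Families over a curve}\label{families}

Suppose now that $T$ is a curve. The \emph{degree} of a pair over $T$ is
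$$\deg(H,E)=\deg H_K+\lambda\int_{(T\times C)_K}\ch_2(E_K).$$
It is additive, and $\deg(P\otimes N)=\deg P+\Phi(P)\deg N$ for a line bundle $N$ on $T$.

\begin{lem}\label{positivity}
A nonpositive pair $P$ of weight $0$ has degree $\leq0$.
\end{lem}

\begin{proof}
After a twist from $T$ we may assume that the higher direct images of $H$ and $E$ along $T$ vanish. Their direct images form a pair $M$ over a point. Grothendieck--Riemann--Roch gives
$$\Phi(M)=\deg P+\Phi(P)\chi(\mathcal O_T)=\deg P .$$
Filter the pullback of $M$ to $T$ by the pairs $M_i={\rm pr}_{1*}\bigl({\rm pr}_2^*P(-i\Delta_T)\bigr)$, where $\Delta_T\subset T\times T$ is the diagonal. Since $H_K$ and $E_K$ are torsion-free, $M_i$ is generically zero for large $i$. Each $M_i/M_{i+1}$ embeds in $P\otimes\omega_T^{i}$, so has weight $\leq0$. Hence $\Phi(M)\leq0$.
\end{proof}

Let $N$ be a line bundle on $T\times J$ that is algebraically trivial on the fibres $\{t\}\times J$, and let $\mathcal L=(N,\psi^*N)$. This pair has weight $1$. Its subpairs have weight $\leq1$, with equality only if they are generically equal to $\mathcal L$.

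\begin{defi}
A morphism $P\to\mathcal L$ is \emph{admissible} if $P$ is positive and the kernel is nonpositive.
\end{defi}

\begin{prop}\label{admissible}
If $P\to\mathcal L$ is admissible, then $\deg P\leq\Phi(P)\deg\mathcal L$.
\end{prop}

\subsection{Proof}

Write $\ex(P)=\deg P-\Phi(P)\deg\mathcal L$, and denote by $P'$ the kernel of an admissible morphism $P\to\mathcal L$. We have $0\leq\Phi(P)\leq1$.

\subsubsection{The extreme weights}

If $\Phi(P)=0$, then $P$ is vertical. Neither $P'$ nor $\mathcal L$ has a nonzero vertical subpair, so $P=0$.

If $\Phi(P)=1$, then $\Phi(P')=0$, so $\deg P'\leq0$ by Lemma \ref{positivity}. The cokernel is a vertical quotient of $\mathcal L$, and we claim that its degree is $\geq0$. Its first component is a torsion sheaf on $T_K$. Its second component is the restriction of $\psi^*N$ to a subscheme with ideal $\mathcal O(-D)\otimes I$, where $D$ is a sum of fibres over $T_K$ and $I$ has finite colength. Since $D^2=D\cdot\psi^*N=0$, its $\ch_2$ is this colength. This proves the claim.

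In both cases $\ex(P)\leq0$.

\subsubsection{Sums and intersections}

Let $Q\to\mathcal L$ and $P\to\mathcal L$ be admissible. Put
$$Q\wedge P=\bigl(\ker(Q\oplus P\to\mathcal L)\bigr)^+,\qquad Q\vee P=(Q\oplus P)/(Q\wedge P).$$
The induced morphism $Q\vee P\to\mathcal L$ is admissible. So is the composite $Q\wedge P\to P\to\mathcal L$, because its kernel lies in $Q'\oplus P'$. Each of the functions $\Phi$ and $\ex$ has the same sum on $Q\vee P$ and $Q\wedge P$ as on $Q$ and $P$.

The projection $Q\wedge P\to P$ has its kernel in $Q'$, and its cokernel is a quotient of $P$. Therefore
\begin{equation}\label{meet}
\Phi(Q\wedge P)\leq\Phi(P).
\end{equation}
If equality holds, the projection is generically surjective and its kernel has weight $0$, so lies in $(Q')^0$. In that case $P\to\mathcal L$ lifts generically to $\overline Q=Q/(Q')^0$.

\subsubsection{Adding translates}

Suppose that some admissible $P$ has $\ex(P)>0$, and choose one of least weight. For $\alpha\in J(\mathbb C)$ there is a line bundle $N_\alpha$ of degree $0$ on $T$ with $t_\alpha^*\mathcal L\otimes N_\alpha\simeq\mathcal L$. So $P_\alpha=t_\alpha^*P\otimes N_\alpha$ is admissible, with the same weight and degree as $P$.

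Start from $Q=P$. As long as some $\alpha$ satisfies $\Phi(Q\wedge P_\alpha)<\Phi(P)$, replace $Q$ by $Q\vee P_\alpha$. This strictly increases $\Phi(Q)$. It also increases $\ex(Q)$, since $\ex(Q\wedge P_\alpha)\leq0$ by the choice of $P$. The process stops at an admissible $Q$ with $\ex(Q)>0$. In particular $0<\Phi(Q)<1$. Equality now holds in (\ref{meet}) for every $P_\alpha$, so every $P_\alpha$ lifts generically to $\overline Q$.

The pair $\overline Q$ is positive of weight $\Phi(Q)$, and the kernel of $\overline Q\to\mathcal L$ is negative. By construction $\overline Q$ is the quotient of a finite direct sum of translates of $P$ by a nonnegative pair. The same holds for each $\overline Q_\alpha$. Lifting the summands, we obtain generically a morphism $\overline Q_\alpha\to\overline Q$ over $\mathcal L$, since the nonnegative pair of relations maps to zero in the negative kernel. Using $-\alpha$ and translating gives a morphism in the opposite direction. An endomorphism over $\mathcal L$ is the identity, because the difference is a morphism from a positive pair to a negative one. So $\overline Q_\alpha$ and $\overline Q$ are generically isomorphic.

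Write $\overline Q=(H,E)$. The sheaf $E^{\rm gen}$ is torsion-free, so Lemma \ref{invariant} applies. Together with the positivity of $\overline Q$ it gives $\rk H\leq\Phi(\overline Q)<1$, whence $\rk H=0$. The image of $\overline Q$ in $\mathcal L$ then has weight $\leq0$, so it is vertical. Thus $\overline Q$ is generically equal to its negative kernel. This contradicts $\Phi(\overline Q)>0$ and proves Proposition \ref{admissible}. \qed

\section{Restriction of Picard sheaves}

\subsection{Statement}

Fix a line bundle $B$ of degree $g-1$ on $C$. For $i\geq0$, let $\mathcal B_i$ be the line bundle on $C\times J$ that is trivial on $\{p\}\times J$ and restricts to $B(ip)\otimes G^{-m}$ on $C\times\{G\}$. Let $W_i$ be its direct image on $J$, and let $\mathcal W_i=(W_i,\psi^*W_i)$, a pair over a point.

The derived direct image of $\mathcal B_i$ has Chern character $i-m^2\theta$ \cite[VIII.2]{ACGH}. Its $R^1$ is supported in codimension $\geq2$ if $i\geq1$, and vanishes if $i\geq g$. Also $W_0=0$. Since $\theta\cdot a(C)=g$, we get $\Phi(\mathcal W_i)=i-\lambda A$ for $i\geq1$.

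\begin{thm}\label{picard}
Let $j\geq1$ be an integer and let $\lambda=j/A$. Every subpair of $\mathcal W_j$ has weight at most $\sqrt g/4$.
\end{thm}

\subsection{Proof}

We keep $\lambda=j/A$ fixed and let $i$ vary. Put
$$P_i=\mathcal W_i^+,\qquad\varphi_i=\Phi(P_i),\qquad\varepsilon_i=\varphi_i-\max(0,i-j)\geq0,$$
with $\varphi_i=\varepsilon_i=0$ for $i\leq0$. We have to bound $\varphi_j$.

\subsubsection{Convexity}

For $x\in C$, choose $\alpha\in J$ with $m\alpha=a(x)$. The sections vanishing at $x$ form a subpair of $\mathcal W_{i+1}$ isomorphic to $t_\alpha^*\mathcal W_i$. For two distinct points and $i\geq 1$, these subpairs intersect in a translate of $\mathcal W_{i-1}$. Taking the sum and the intersection of the two copies of $P_i$, we find
\begin{equation}\label{convex}
\varphi_{i+1}+\varphi_{i-1}\geq2\varphi_i .
\end{equation}
This inequality holds trivially for $i\leq0$ as well.

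\subsubsection{Large rank}

\begin{lem}\label{large}
We have $\varepsilon_i=0$ for all large $i$.
\end{lem}

\begin{proof}
Let $i\geq g$. The pair $Q_i=\mathcal W_i/\mathcal W_i^0$ is negative, of weight $-\varepsilon_i$. If $m\alpha=a(x)$, the inclusion above induces a morphism $t_\alpha^*Q_i\to Q_{i+1}$. Its kernel is negative. Its cokernel is a quotient of $(N,\psi^*N)$, where $N=\mathcal B_{i+1}|_{\{x\}\times J}$ is algebraically trivial, so the cokernel is positive. Hence $\varepsilon_{i+1}\leq\varepsilon_i$, with equality only if the morphism is an isomorphism.

The sequence $\varepsilon_i$ is therefore eventually constant. From then on $Q_i$ is invariant under translation by $\alpha-\alpha'$ whenever $m\alpha,m\alpha'\in a(C)$, and these elements generate $J(\mathbb C)$. Write $Q_i=(H,E)$. Lemma \ref{invariant} gives $\rk H=0$. As $\psi^*H\to E$ is surjective and $E^{\rm gen}$ is torsion-free, $Q_i=0$.
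\end{proof}

\subsubsection{Moving the point}

Choose a connected \'etale cover $\nu:T\to C$, of degree $n$, and a morphism $\sigma:T\to J$ with $2m\sigma=a\circ\nu$. For a pair $P$ over a point, write $t_{\pm\sigma}^*P$ for its pullback under $(t,F)\mapsto F\pm\sigma(t)$. This is a pair over $T$ of the same weight.

We represent $P_i$ by saturated subsheaves $H_i\subset W_i$ and $E_i\subset\psi^*W_i$. Then $t_{\pm\sigma}^*P_i$ is positive and $t_{\pm\sigma}^*(\mathcal W_i/P_i)$ is nonpositive. Indeed, a quotient or a subpair violating the weight condition would specialize to one at a general point of $T$, and the sheaves in the second pair are torsion-free.

The degree of $t_{\pm\sigma}^*P_i$ is the degree of the pullback by $\pm\sigma$ of the class $c_1(H_i)+\lambda f_*\ch_2(E_i)\in H^2(J,\mathbb Q)$. It does not depend on the sign, and we denote it by $n\beta_i$. We have $\beta_0=0$.

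For $i\geq g$ we have $\ch_2(W_i)=0$, so
$$\deg t_\sigma^*\mathcal W_i=-m^2\deg\sigma^*\theta=-ng/4 .$$
For large $i$ the pair $\mathcal W_i/P_i$ has weight $0$, by Lemma \ref{large}. Lemma \ref{positivity} then gives
\begin{equation}\label{end}
\beta_i\geq-g/4\qquad(i\gg0).
\end{equation}

\begin{lem}\label{step}
For all $i\geq0$ we have $\ \beta_{i+1}-\beta_i+\varphi_i\leq(i-j)(\varphi_{i+1}-\varphi_i)$.
\end{lem}

\begin{proof}
Let $\Gamma\subset T\times C$ be the graph of $\nu$. On $T\times C\times J$ we have
$$t_\sigma^*\mathcal B_i\otimes\mathcal O_T(-\nu^*p)\simeq(t_{-\sigma}^*\mathcal B_{i+1})(-\Gamma),$$
because the two sides agree on the fibres $C$ and on $T\times\{p\}\times J$. Let $N$ be the restriction of $t_{-\sigma}^*\mathcal B_{i+1}$ to $\Gamma\times J\simeq T\times J$, and let $\mathcal L=(N,\psi^*N)$. We obtain an exact sequence
$$0\longrightarrow t_\sigma^*\mathcal W_i(-\nu^*p)\longrightarrow t_{-\sigma}^*\mathcal W_{i+1}\longrightarrow\mathcal L .$$

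We first compute $\deg\mathcal L$. The normalized Poincar\'e bundle pulls back under ${\rm id}\times a$ to the class $\delta=\Delta-\{p\}\times C-C\times\{p\}$ on $C\times C$, where $\Delta$ is the diagonal. We have $\delta\cdot\Delta=\delta^2=-2g$. As $m\sigma$ is half of $a\circ\nu$, the degree of $N$ along $T$ is
$$n(g+i)+\tfrac12n(-2g)=ni .$$
On $T\times C$, the class of $\psi^*N$ is $-m(\nu\times{\rm id})^*\delta$ plus a class pulled back from $T$. So its $\ch_2$ is $-nm^2g=-nA$. Therefore $\deg\mathcal L=n(i-j)$.

The positive pair $t_\sigma^*P_i(-\nu^*p)$ maps to zero in $t_{-\sigma}^*(\mathcal W_{i+1}/P_{i+1})$, so we can form
$$P=t_{-\sigma}^*P_{i+1}\big/\,t_\sigma^*P_i(-\nu^*p).$$
This pair is positive and maps to $\mathcal L$. The kernel embeds in $t_\sigma^*(\mathcal W_i/P_i)(-\nu^*p)$, so the morphism is admissible. The weight of $P$ is $\varphi_{i+1}-\varphi_i$ and its degree is $n(\beta_{i+1}-\beta_i+\varphi_i)$. Proposition \ref{admissible} gives the result.
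\end{proof}

\subsubsection{Summation}

Add the inequalities of Lemma \ref{step} for $0\leq i<l$, with $l$ large. By (\ref{end}),
$$\sum_{0\leq i<l}\bigl(\varphi_i-(i-j)(\varphi_{i+1}-\varphi_i)\bigr)\leq g/4 .$$
Each term vanishes when $\varphi_i$ is replaced by $\max(0,i-j)$. So we may replace $\varphi_i$ by $\varepsilon_i$. Since $\varepsilon_0=\varepsilon_l=0$, summation by parts turns the left side into $2\sum\varepsilon_i$. Thus $\sum\varepsilon_i\leq g/8$.

On the other hand, (\ref{convex}) gives $\varepsilon_{j+b}+\varepsilon_{j-b}\geq2\varphi_j-b$ for every $b\geq1$. Hence
$$\frac g8\ \geq\ \sum_i\varepsilon_i\ \geq\ \varphi_j+\sum_{b\geq1}\max(0,2\varphi_j-b)\ \geq\ 2\varphi_j^2,$$
where we used $\sum_{b\geq1}\max(0,t-b)\geq t(t-1)/2$ for real $t\geq0$. This proves Theorem \ref{picard}. \qed

\section{Higher conormal bundles}\label{kernel}

We identify each $\Pic^d(C)$ with $J$ by means of $\mathcal O_C(dp)$. In this section $F$ has degree $g+m-1$ and $G$ has degree $g+m$, so that $\psi(y,F)=F(y)$.

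\subsection{The Wronskian divisor}

Let $F$ be the generic line bundle of degree $g+m-1$, defined over $K$. Let $Z\subset C_K$ be the pullback of the theta divisor $\Theta\subset\Pic^{g-1}(C)$ under $x\mapsto F(-mx)$. It is the divisor of the determinant of $H^0(F)\otimes\mathcal O\to P^k(F)$. Hence
\begin{equation}\label{class}
\mathcal O(Z)\simeq F^m\otimes\omega^{m(m-1)/2},\qquad\deg Z=A .
\end{equation}

The variety of couples $(x,F)$ with $F(-mx)\in\Theta$ is isomorphic to $C\times\Theta$. So $Z=\Spec K'$, where $K'=\mathbb C(C\times\Theta)$ is an extension of $K$ of degree $A$. We write $z\in Z$ for the $A$ points of $Z$ over $\overline K$.

For each $z$, the bundle $F(-mz)$ is a generic point of $\Theta$, so $h^0=h^1=1$. Let $D_z$ be the unique effective divisor in $|\omega\otimes F^{-1}(mz)|$; it has degree $g-1$. Let $\eta_z$ be the product of the sections of $F(-mz)$ and $\omega\otimes F^{-1}(mz)$. This $1$-form is conormal to $\Theta$ at $F(-mz)$.

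\begin{lem}\label{block}
Let $K\subset K''\subsetneq K'$ be an intermediate field, and let $I$ be a geometric fibre of $Z\to\Spec K''$. The points of $I$ generate a field of transcendence degree $g$ over $\mathbb C$, and the forms $\eta_z$, $z\in I$, span $H^0(\omega)\otimes\overline K$.
\end{lem}

\begin{proof}
Two distinct points $z,z'\in Z$ are algebraically independent. Otherwise the generic point $F$ of $\Theta+mz$ over $\overline{\mathbb C(z)}$ would lie on the divisor $\Theta+mz'$, defined over the same field. The two divisors would then coincide, and $z-z'$ would be a nonzero torsion point of $J(\mathbb C)$. Since $z$ is generic, this point would stabilize $a(C)$, and hence $\Theta$, which is impossible.

The class of the fibre through $z$ defines a rational map from $C\times\Theta$, or equivalently from $C\times C^{(g-1)}$, to the Picard variety. By the Albanese property, it has the form $\alpha(z)+\beta(F)$, where $\alpha$ is a morphism defined on $C$ and $\beta$ is an endomorphism of $J$. Each fibre has at least two points. These are independent and have the same image under $\alpha$, so $\alpha$ is constant. Summing over the fibres and using (\ref{class}), we get $[K'':K]\beta=m$. So $\beta$ is an isogeny, which proves the first assertion.

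Differentiating the relation $F(-mz)\in\Theta$ shows that $dz\in\Omega_{\overline K/\mathbb C}$ is a nonzero multiple of $\eta_z$, viewed as an invariant form on $J$. The second assertion thus follows from the first.
\end{proof}

\begin{lem}\label{disjoint}
The divisors $D_z$, $z\in Z$, are pairwise disjoint.
\end{lem}

\begin{proof}
Suppose that $D_z=D+y$ and $D_{z'}=D'+y$ with $z\neq z'$. The points $(z,D)$ and $(z',D')$ have the same image $\omega\otimes F^{-1}(-y)$ under
$$C\times C^{(g-2)}\longrightarrow\Pic(C),\qquad(x,D)\longmapsto\mathcal O(D-mx).$$
This image point has transcendence degree at least $g-1$. So both points are generic, and they map to the generic point of a hypersurface. The tangent hyperplane there is given by the unique form $\eta$, up to scalar, vanishing on $z+D$. It must also vanish on $z'+D'$. Thus
$$N=D-mz-D'+mz'$$
is a principal divisor supported on the generic canonical divisor ${\rm div}(\eta)$. Its coefficient at $z$ is at most $-m$.

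If $C$ is not hyperelliptic, the Galois group of ${\rm div}(\eta)$ is the full symmetric group \cite[III.1]{ACGH}. The divisor $N$ is nonzero of degree $0$, so it has distinct coefficients at two points $x_1,x_2$ of ${\rm div}(\eta)$. Subtracting its transform under their transposition shows that $x_1-x_2$ is torsion. This is absurd, as $x_1$ and $x_2$ are independent generic points.

If $C$ is hyperelliptic, then ${\rm div}(\eta)=\sum_{i=1}^{g-1}(x_i+\bar x_i)$ with the $x_i$ independent and generic. So $N$ is invariant under the involution. But its coefficient at $\bar z$ is at least $-1$, and $m\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $j=r-A\geq1$ and $\lambda=j/A$. Let $s=\rk S$ and write $\deg S=-ms-e$. The hypothesis says that $e\leq sA/r$. Consequently
\begin{equation}\label{numbers}
e<A,\qquad s-e>0,\qquad s-e-\lambda e=\frac rA\bigl(\deg S-\mu(R)s\bigr)\geq0 .
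\end{equation}

\subsubsection{The pair attached to $S$}

For any line bundle $M$, the two projections of $C\times C$ give
\begin{equation}\label{recip}
H^0(R\otimes M)=H^0\bigl((L\boxtimes M)(-m\Delta)\bigr)=H^0(L\otimes R^k(M)).
\end{equation}
For the generic $F$ we have $R^k(F)=0$. So $H^0(S\otimes F)=0$, and Riemann--Roch gives $h^1(S\otimes F)=e$.

For general $G$ we have $h^1(G(-mx))=0$ for all $x$, since the exceptions form a family of dimension at most $g-1$. So $R^k(G)$ is the line bundle $G^{-m}\otimes\omega^{-m(m-1)/2}$, of degree $-A-m$. Its inclusion in $H^0(G)\otimes\mathcal O$ defines a section $w_G$ of $(R^k(G)^{-1}\boxtimes G)(-m\Delta)$, and (\ref{recip}) is multiplication by $w_G$. For $G=F(y)$ and general $y$, the section $w_G(\cdot,y)$ vanishes on $Z$. Comparing degrees, its divisor is exactly $Z$.

The bundle $L\otimes R^k(G)$ has degree $g-1+j$. Choose $B$ so that it is the fibre of $\mathcal B_j$ at $G$. Define saturated subsheaves $H\subset W_j$ and $E\subset\psi^*W_j$ by their generic fibres:
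$$H_G=\{\tau:\ \tau w_G\in H^0(S\otimes G)\},\qquad
E_{(y,F)}=\{\tau:\ \tau\, w_{F(y)}(\cdot,y)\in S_y\}.$$
Then $\psi^*H\subset E$, so $(H,E)$ is a subpair of $\mathcal W_j$. If $u$ denotes $h^1(S\otimes G)$ for general $G$, then
$$\rk H=h^0(S\otimes G)=s-e+u .$$

To find the degree of $E$, consider over $K$ the evaluation map
$$R\longrightarrow P={\rm pr}_{2*}\bigl((L\boxtimes\mathcal O)(-m\Delta)|_{Z\times C}\bigr).$$
Over $\overline K$ we have $P=\bigoplus_{z\in Z}P_z$ with $P_z\simeq\mathcal O(-mz)$. The kernel of the evaluation is $R^k(L(-Z))$. Its twist by $\mathcal O(mp)$ is $(\psi^*W_j)^{\rm gen}$, because the two underlying line bundles on $C\times C$ agree on the fibres of ${\rm pr}_2$ and are trivial on $\{p\}\times C$. On each general fibre this identification is multiplication by $w_{F(y)}(\cdot,y)$, up to a scalar.

Let $S_Z\subset P$ be the image of $S$, and write $\deg S_Z=-m\rk S_Z-e_Z$. Then $E^{\rm gen}=\ker(S\to S_Z)\otimes\mathcal O(mp)$ has degree $e_Z-e$. Theorem \ref{picard} gives
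\begin{equation}\label{key}
(s-e-\lambda e)+u+\lambda e_Z\leq\sqrt g/4 .
\end{equation}
In view of (\ref{numbers}), it remains to prove that $e_Z\geq g-1$ and $u\geq1$.

\subsubsection{Proof that $e_Z\geq g-1$}

Let $U\subset H^1(P\otimes F)$ be the image of $H^1(S\otimes F)$, which is also the image of $H^1(S_Z\otimes F)$. Let $U'=H^0(S_Z\otimes F)\subset H^0(P\otimes F)$. We have $\dim U\leq e<A$. Since $\chi(S_Z\otimes F)=-e_Z$, we also have
\begin{equation}\label{UU}
e_Z\geq\dim U-\dim U' .
\end{equation}

For every vector bundle $M$, Serre duality gives a natural map
$$c_M:M\longrightarrow H^1(M\otimes F)\otimes\omega\otimes F^{-1},$$
dual to the evaluation of sections of $M^\vee\otimes\omega\otimes F^{-1}$. Its fibre at $y$ is the coboundary map for $M\otimes F\subset M\otimes F(y)$, so it has cokernel $H^1(M\otimes F(y))$. For $M=P_z$ it is a map of line bundles with divisor $D_z$. Thus $c_P$ is injective, and it embeds $S_Z$ in $U\otimes\omega\otimes F^{-1}$.

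By Lemma \ref{block}, $Z$ contains $g$ independent generic points, so $\rk S_Z\geq\min(s,g)$. The map $S\to S_Z$ is not injective, because $\rk E\geq\rk H>0$. Hence $\dim U\geq\rk S_Z\geq g$. If $U'=0$, we conclude by (\ref{UU}).

Suppose that $U'\neq0$. The spaces $H^0(P\otimes F)$ and $H^1(P\otimes F)$ have dimension one over $K'$, and we identify both with $K'$. Cup product with a class $\xi\in H^1(\mathcal O_{C_K})$ is $K'$-linear. It is therefore multiplication by an element of $K'$, whose value at $z$ is $\langle\xi,\eta_z\rangle$ up to a nonzero factor independent of $\xi$. These elements form a nonzero $K$-subspace $V\subset K'$. By naturality of the cup product, $U'V\subset U$.

Let $K''$ be the stabilizer of $U'V$. It is a proper subfield of $K'$, since $0<\dim U'V<A$. The dimension of $VK''$ over $K''$ is the rank of the forms $\eta_z$, for $z$ in a geometric fibre of $Z\to\Spec K''$. This rank is $g$, by Lemma \ref{block}. Theorem \ref{HLX}, applied to $U'$ and $VK''$, now gives
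$$\dim U\geq\dim U'V\geq\dim U'+(g-1)[K'':K].$$
By (\ref{UU}), $e_Z\geq g-1$.

\subsubsection{Proof that $u\geq1$}

Suppose that $u=0$. Then $c_S$ is surjective at a general point, so $S_Z$ has full rank in $U\otimes\omega\otimes F^{-1}$.

Over $\overline K$, the cokernel of $c_P$ is isomorphic to $\bigoplus_z\mathcal O_{D_z}$, of length $A(g-1)$. The space $U$ is nonzero and defined over $K$, so it projects nontrivially to each line $H^1(P_z\otimes F)$. By Lemma \ref{disjoint}, the map $U\otimes\omega\otimes F^{-1}\to\coker c_P$ is surjective. It kills $S_Z$, whence
$$\deg S_Z\leq(g-1-m)\dim U-A(g-1).$$
Since $\rk S_Z=\dim U\leq e$, this gives $e_Z\geq(g-1)(A-e)$.

Moreover $\rk H\leq j-1$. Otherwise $E=\psi^*W_j$ and $e-e_Z=A$, which contradicts $e<A$. So by (\ref{numbers}),
$$\lambda e\leq s-e=\rk H\leq j-1,$$
and therefore $\lambda(A-e)=j-\lambda e\geq1$. Inequality (\ref{key}) then yields $g-1\leq\sqrt g/4$, which is false for $g\geq2$.

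Thus $u\geq1$, and Theorem \ref{main} follows from (\ref{key}). \qed

\appendix

\section{The linear Kneser theorem}\label{kneser}

Let $K\subset K'$ be a finite separable field extension. For $K$-subspaces $X,Y\subset K'$, write $XY$ for the span of the products $xy$ with $x\in X$ and $y\in Y$. The \emph{stabilizer} of a nonzero subspace $X$ is the intermediate field $\{c\in K':cX\subset X\}$.

\begin{thm}[\cite{HLX}]\label{HLX}
Let $X,Y\subset K'$ be nonzero $K$-subspaces, and let $K''$ be the stabilizer of $XY$. Then
$$\dim_KXY\geq\dim_KX+\dim_KY-[K'':K].$$
\end{thm}

\end{document}
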